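\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\title{Short proofs of the Agmon estimates and Rellich's theorem
for complex eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\allowdisplaybreaks
\maketitle

\begin{abstract}
We give short proofs of two recent theorems of K.~Ito on eigenfunctions of
non-self-adjoint Schr\"odinger operators.
The Agmon estimates follow from one integration by parts, which also gives the
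optimal coefficient of the subexponential term.
Rellich's theorem follows, for all eigenvalues at once, from the monotonicity of
one energy on spheres.
Neither proof iterates decay estimates or quotes a unique continuation theorem.
Ito's version of Rellich's theorem tacitly requires a lower bound on the real part
of the potential. We prove it under a very weak such bound,
and show by an example that it is false without any.
\end{abstract}

\tableofcontents

\section{Settings and results}

\subsection{Introduction}

Let $H=-\tfrac12\Delta+V$ be a Schr\"odinger operator on $\mathbb R^d$, $d\ge1$,
with a complex potential $V$. We study functions
$\phi\in L^2_{\mathrm{loc}}(\mathbb R^d)$ such that
\begin{equation}
(H-\kappa^2)\phi=0\ \ \text{as distributions},
\label{eq:eigen}
\end{equation}
where $\im\kappa\ge0$. To avoid factors of $\sqrt2$ we write
\[
k=\sqrt2\kappa=a+\ii b;\quad a\in\mathbb R,\ \ b\ge0 .
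\]
Ito~\cite{Ito} has shown that the behaviour of $\phi$ at infinity is governed by
the two exponentials $\e^{\pm b|x|}$. Up to subexponential factors,
a solution smaller than $\e^{b|x|}$ is as small as $\e^{-b|x|}$
(the Agmon estimates), and a solution smaller than $\e^{-b|x|}$ is zero
(Rellich's theorem).

His proofs, the only ones we know for complex $\kappa^2$,
develop the commutator method of Ito--Skibsted~\cite{IS}.
They consist of eight weighted commutator inequalities, through which the decay of
$\phi$ is improved in stages, and end with an appeal to unique continuation.
The cases $\kappa\notin\mathbb R$, $\kappa\in\mathbb R\setminus\{0\}$ and $\kappa=0$
of Rellich's theorem need separate arguments.

The purpose of this paper is to prove each theorem in a single step.
For the Agmon estimates we multiply the usual energy identity by $\ii\bar k$
before taking its real part. The result is Agmon's inequality for the
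\emph{negative} energy $-b^2$, and the classical argument applies.
For Rellich's theorem we conjugate the equation by $\exp\int\zeta\dd r$, where
$r=|x|$ and
\[
\zeta=h-\ii ab/h;\quad h=b+sr^{-\rho}+\tau r^{-\sigma},\ \ 0<\rho<\sigma<1 .
\]
The imaginary part of $\zeta$ makes $\zeta^2+k^2$ real, so that Kato's
energy on spheres~\cite{Kato} can be used as for a real eigenvalue.
The term $\tau r^{-\sigma}$ is of lower order at infinity, so the decay assumed on
$\phi$ suffices for every $\tau$, but on any fixed sphere it dominates as
$\tau\to\infty$. This removes both the iteration and the need for unique continuation.
Apart from elementary facts on Sobolev spaces, we use only that
$\phi,\Delta\phi\in L^2_{\mathrm{loc}}$ implies $\phi\in H^2_{\mathrm{loc}}$.

\subsection{Settings}

\subsubsection{Weighted spaces}

Fix $\rho\in(0,1)$ and a smooth function $f\ge1$ on $\mathbb R^d$ which equals $r$
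for $r\ge2$. With the sign convention of \cite{Ito}, let
\[
\mathcal E_{s,t}=\e^{sf+tf^{1-\rho}}L^2(\mathbb R^d)\ \ \text{for }s,t\in\mathbb R .
\]
The norm of $L^2(\mathbb R^d)$ is denoted by $\|\cdot\|$, and the negative part of a
real function $U$ by $U_-=\max\{-U,0\}$.

\subsubsection{Complex potentials}

\begin{assumption}\label{ass}
For some $C>0$ the potential $V\in L^\infty_{\mathrm{loc}}(\mathbb R^d)$
satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] $|V|\le Cf^{-\rho}$.
\item[(B)] $2V=U+W$ with $U\in C^1(\mathbb R^d;\mathbb R)$ and
$W\in L^\infty(\mathbb R^d;\mathbb C)$, and for $r\ge2$
\[
\partial_r(r^2U)\le Cr^{1-\rho},\qquad |W|\le Cr^{-(1+\rho)/2}.
\]
\item[(C)] $2V=U+W$ with $U\in C^1(\mathbb R^d;\mathbb R)$ and
$W\in L^\infty(\mathbb R^d;\mathbb C)$, and for $r\ge2$
\[
\partial_r(r^2U)\le Cr^{1-2\rho},\qquad |W|\le Cr^{-(1+3\rho)/2}.
\]
\end{enumerate}
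\end{assumption}

\begin{remark}\label{rem:compare}
These conditions contain the conditions (a)--(d) of \cite[Assumption~1.1]{Ito}.
The latter concern a function $q$ such that $q-V$ is smooth and equals
$(d-1)(d-3)/(8r^2)$ for $r\ge2$. It is split into a real $C^1$ part $q_1$ and
three bounded parts, whose sum we call $\tilde q$.
Condition (a) says $|q|\le Cf^{-\rho}$, which is (A).
For $r\ge2$ the others imply
\begin{align*}
\text{(b), (c):}&&q_1&\le Cr^{-\rho},&\partial_rq_1&\le Cr^{-1-\rho},&
|\tilde q|&\le Cr^{-(1+\rho)/2},\\
\text{(d):}&&q_1&\le Cr^{-2\rho},&\partial_rq_1&\le Cr^{-1-2\rho},&
|\tilde q|&\le Cr^{-(1+3\rho)/2}.
\end{align*}
Set $U=2q_1$ and $W=2\tilde q+2(V-q)$. Since $(1+3\rho)/2<2$,
each of (b) and (c) implies (B), and (d) implies (C).
The derivative bounds on the imaginary part in (c) and (d) will not be needed,
nor will the faster decay of the non-smooth parts.
\end{remark}

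\subsection{Main results}

\subsubsection{Agmon estimates}

Our first theorem is \cite[Theorem~1.3]{Ito}, with an explicit threshold in place of
the requirement that $t$ be sufficiently large.

\begin{theorem}\label{thm:agmon}
Suppose Assumption~\ref{ass} with (A), let $b>0$, and let
\[
t>t_*:=\frac1{(1-\rho)|k|}\,\limsup_{|x|\to\infty}|x|^\rho|V(x)| .
\]
Then every solution $\phi\in\mathcal E_{b,-t}$ to \eqref{eq:eigen}
belongs to $\mathcal E_{-b,t}$.
\end{theorem}

For negative eigenvalues, estimates of this type go back to Lithner~\cite{Lithner}
and Agmon~\cite{Agmon}. Testing the equation against a truncated exponential weight,
as we do, is Agmon's method. Rotating a quadratic form by a complex factor is
a standard device for non-self-adjoint operators. For Agmon-type estimates for
such operators in another setting, see
Krej\v{c}i\v{r}\'{\i}k--Raymond--Royer--Siegl~\cite{KRRS}.
The point here is that the factor $\ii\bar k$ loses nothing, even in the
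subexponential term.

\subsubsection{Rellich's theorem}

Our second theorem corresponds to \cite[Theorem~1.5]{Ito}.

\begin{theorem}\label{thm:rellich}
Suppose Assumption~\ref{ass} with (B) if $\kappa\neq0$, and with (C) if $\kappa=0$.
Then the following assertions hold for all sufficiently large $t$.
\begin{enumerate}
\item If $\phi$ solves \eqref{eq:eigen} and
$(1+U_-)^{1/2}\phi\in\mathcal E_{-b,-t}$, then $\phi=0$ on $\mathbb R^d$.
\item Suppose that $U$ is bounded below or, more generally, that for some $C>0$
\begin{equation}
U\ge-C\e^{Cf^{1-\rho}}.
\label{eq:lower}
\end{equation}
If $\phi\in\mathcal E_{-b,-t}$ solves \eqref{eq:eigen}, then $\phi=0$ on $\mathbb R^d$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:lower}
As printed, the conditions (b)--(d) of \cite{Ito} bound $q_1$ only from above.
Read in that way, \cite[Theorem~1.5]{Ito} is false, as we show in
Section~\ref{sec:sharp}. A lower bound is evidently intended.
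The real part of $V$ is described there as long-range, and the estimate of the
error term $Q$ in the proof of \cite[Lemma~3.2]{Ito}, which is reused
throughout \cite[Section~4]{Ito}, needs $-q_1$ to be bounded above.
With this reading, Ito's theorem is contained in the assertion~2 by
Remark~\ref{rem:compare}.
The assertion~1 holds under his conditions exactly as printed.
\end{remark}

The theorem is named after Rellich~\cite{Rellich}, who treated the Helmholtz equation.
Our scheme is that of Kato~\cite{Kato}: one shows that an energy on spheres is
monotone, and lets a parameter in the weight tend to infinity.
For real $\kappa^2$ it has been developed extensively, also with exponential weights
and complex perturbations; see Mochizuki~\cite{Mochizuki}, Uchiyama~\cite{Uchiyama}
and Arai--Uchiyama~\cite{AU}. The same energy is used to prove Carleman estimates by
Cardoso--Vodev~\cite{CV} and Datchev~\cite{Datchev}.
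On the role of the decay rate $r^{-1/2}$ for $W$ we refer to
Froese--Herbst--Hoffmann-Ostenhof--Hoffmann-Ostenhof~\cite{FHHH},
Meshkov~\cite{Meshkov} and Cruz-Sampedro~\cite{CS}.
For complex eigenvalues Davey~\cite{Davey} obtained quantitative lower bounds,
which however do not identify the rate $b$.

The shift $ab/h$, and the function $M$ of \eqref{eq:M} below, already occur
in the proof of \cite[Lemma~4.5]{Ito}, where they come from completing a square.
What we add is to put this shift into the phase from the start, and to combine it
with a weight that treats all $\kappa$ and all radii together.

\subsubsection{Sharpness of the results}\label{sec:sharp}

In both examples we choose a smooth function $\phi$ without zeros, and define
$V=\kappa^2+\Delta\phi/(2\phi)$, so that \eqref{eq:eigen} holds.

First, the threshold $t_*$ cannot be lowered. Let $b,\gamma>0$ and,
following \cite[Section~1.3.3]{Ito}, take $\phi=\exp(-\ii kf-\gamma f^{1-\rho})$.
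Then $V=\ii k\gamma(1-\rho)r^{-\rho}+o(r^{-\rho})$, and so $t_*=\gamma$.
For every $t<\gamma$ the function $\phi$ belongs to $\mathcal E_{b,-t}$ but not to
$\mathcal E_{-b,t}$.

Second, \eqref{eq:lower} cannot be omitted. Let $\kappa^2$ be real,
let $g(r)=r^\beta$ with $\beta>0$, and take
\[
\phi=f^{-(d-1)/2}\exp\Bigl(-g(f)+\ii\int_0^f\e^{2g(y)}\dd y\Bigr).
\]
For $r\ge2$ the function $u=r^{(d-1)/2}\phi$ satisfies $u'/u=-g'+\ii\e^{2g}$,
and hence the function $q$ of Remark~\ref{rem:compare} is
\[
q=\kappa^2+u''/(2u)=\kappa^2+\tfrac12\bigl(g'^2-g''-\e^{4g}\bigr).
\]
It is real there, and it is negative and decreasing for large $r$.
Take $q_1=\re q$, and take the compactly supported function $\im q$ as the
non-smooth imaginary part. Then the printed conditions (b), (c) and (d) of \cite{Ito}
all hold, and so do (B) and (C).
Yet for $\beta=2$ the non-zero solution $\phi$ lies in every space $\mathcal E_{s,t}$.
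If $\kappa$ is real, any $\beta>1-\rho$ already gives $\phi\in\mathcal E_{0,-t}$
for all $t$, so in this case the exponent $1-\rho$ in \eqref{eq:lower} is optimal.

\section{Preliminaries}

We derive two inequalities from the energy identity, and then a differential
inequality on spheres. From now on $\phi$ is a solution to \eqref{eq:eigen}.
Since $V$ is locally bounded, we have $\phi\in H^2_{\mathrm{loc}}(\mathbb R^d)$ and
\begin{equation}
-\Delta\phi+(2V-k^2)\phi=0\ \ \text{almost everywhere}.
\label{eq:k}
\end{equation}
We shall use the cut-offs $\chi_n=\min\{1,\max\{2-r/n,0\}\}$, $n\in\mathbb N$,
which satisfy $|\nabla\chi_n|\le1/n$.

\subsection{Weighted energy inequalities}

\begin{lemma}\label{lem:energy}
Let $w$ be a real Lipschitz function on $\mathbb R^d$ with compact support. Then
\begin{equation}
\|w\nabla\phi\|^2\le4\|\phi\nabla w\|^2+2\int\re(k^2-2V)|w\phi|^2\dd x .
\label{eq:cacc}
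\end{equation}
If $b>0$, then also
\begin{equation}
\int\bigl(b^2-2b|k|^{-1}|V|\bigr)|w\phi|^2\dd x\le\|\phi\nabla w\|^2 .
\label{eq:agmon}
\end{equation}
\end{lemma}

\begin{proof}
Set $X=\|w\nabla\phi\|$ and $Y=\|\phi\nabla w\|$.
Multiplying \eqref{eq:k} by $w^2\bar\phi$ and integrating by parts, we get
\begin{equation}
X^2+\int(2V-k^2)|w\phi|^2\dd x=-2\int w\bar\phi\,\nabla w\cdot\nabla\phi\dd x .
\label{eq:identity}
\end{equation}
The right-hand side has modulus at most $2XY\le\tfrac12X^2+2Y^2$,
so the real part of \eqref{eq:identity} gives \eqref{eq:cacc}.

Next multiply \eqref{eq:identity} by $\ii\bar k$ and take the real part.
Since $\re(\ii\bar k)=b$ and $\re(-\ii\bar kk^2)=b|k|^2$, we find
\[
bX^2+\int\bigl(b|k|^2-2|k||V|\bigr)|w\phi|^2\dd x
\le2|k|XY\le bX^2+b^{-1}|k|^2Y^2 .
\]
Cancelling $bX^2$ and multiplying by $b|k|^{-2}$, we obtain \eqref{eq:agmon}.
\end{proof}

\subsection{Energy on spheres}

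Let $S$ be the unit sphere of $\mathbb R^d$, and let $\langle\cdot,\cdot\rangle_S$ and
$\|\cdot\|_S$ be the inner product and the norm of $L^2(S)$.
We regard functions on $\mathbb R^d\setminus\{0\}$ as functions of $r>0$ with values
in $L^2(S)$, and primes denote derivatives in $r$. Set
\[
u=r^{(d-1)/2}\phi,\qquad \Lambda=-\Delta_S+\tfrac14(d-1)(d-3)\ge-\tfrac14 .
\]
If $d=1$, then $S=\{\pm1\}$ with counting measure, and $\Lambda=0$.
Under (B) or (C) the equation \eqref{eq:k} becomes
\begin{equation}
u''+k^2u-r^{-2}\Lambda u=(U+W)u .
\label{eq:polar}
\end{equation}
For a smooth function $h>0$ on $(0,\infty)$ define
\begin{equation}
\zeta=h-\ii ab/h,\qquad M=\zeta^2+k^2=(h^2-b^2)(1+a^2/h^2).
\label{eq:M}
\end{equation}
Note that $M$ is real. Given $R>0$, we set $v=\exp\bigl(\int_R^r\zeta(y)\dd y\bigr)u$ and
\begin{equation}
E(r)=r^2\|v'\|_S^2+r^2\langle v,(M-U)v\rangle_S-\langle v,\Lambda v\rangle_S ,
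\label{eq:E}
\end{equation}
where the last term is understood as a quadratic form on $H^1(S)$.

\begin{lemma}\label{lem:E}
Suppose Assumption~\ref{ass} with (B) or (C).
Then $E$ is locally absolutely continuous on $(0,\infty)$, and almost everywhere
\[
E'\ge\int_S\Bigl((r^2M)'-(r^2U)'-\frac{r^2}{2h}|W|^2-\frac{r^2}{2h}|\zeta'|^2\Bigr)
|v|^2\dd S .
\]
\end{lemma}

\begin{proof}
Since $\phi\in H^2_{\mathrm{loc}}$, for every compact interval $I\subset(0,\infty)$
the function $v$ belongs to $H^2(I;L^2(S))$, $H^1(I;H^1(S))$ and $L^2(I;H^2(S))$.
Hence $E$ is absolutely continuous on $I$ and can be differentiated by the product rule.
By \eqref{eq:polar} we have
\[
v''+(M-U)v-r^{-2}\Lambda v=2\zeta v'+(W+\zeta')v .
\]
Since $M-U$ is real and $\re\zeta=h$, it follows that
\begin{align*}
E'&=2r\|v'\|_S^2+\langle v,(r^2M-r^2U)'v\rangle_S
+2r^2\re\langle v',v''+(M-U)v-r^{-2}\Lambda v\rangle_S\\
&=(2r+4r^2h)\|v'\|_S^2+\langle v,(r^2M-r^2U)'v\rangle_S
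+2r^2\re\langle v',(W+\zeta')v\rangle_S .
\end{align*}
The assertion now follows from
\[
2|v'||(W+\zeta')v|\le4h|v'|^2+\frac{|W+\zeta'|^2}{4h}|v|^2
\le4h|v'|^2+\frac{|W|^2+|\zeta'|^2}{2h}|v|^2 .\qedhere
\]
\end{proof}

\section{Agmon estimates}

We apply \eqref{eq:agmon} to a weight which first grows at the rate we want to prove,
and then decays at the rate we have assumed. Both rates have the same absolute value,
so one application is enough.

\begin{proof}[Proof of Theorem~\ref{thm:agmon}]
Fix $s\in(t_*,t)$, and set
\[
G=bf-sf^{1-\rho},\qquad w_N=\min\{\e^G,N\e^{-G}\}\ \ \text{for }N\in\mathbb N .
\]
Then $|\nabla w_N|\le|\nabla G|w_N$ almost everywhere, and
$w_N\phi\in L^2$ because $\phi\in\mathcal E_{b,-t}\subset\mathcal E_{b,-s}$.
Apply \eqref{eq:agmon} to $w=\chi_nw_N$ and let $n\to\infty$.
As $V$ and $\nabla G$ are bounded, dominated convergence gives
\begin{equation}
\int D|w_N\phi|^2\dd x\le0;\quad D=b^2-|\nabla G|^2-2b|k|^{-1}|V| .
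\label{eq:D}
\end{equation}
For $r\ge2$ we have
\[
D=2br^{-\rho}\bigl((1-\rho)s-|k|^{-1}r^\rho|V|\bigr)-(1-\rho)^2s^2r^{-2\rho}.
\]
Since $s>t_*$, there are $c>0$ and a ball $B$ such that $D\ge cf^{-\rho}$ outside $B$.
Thus \eqref{eq:D} and $w_N\le\e^G$ imply
\[
c\int_{\mathbb R^d\setminus B}f^{-\rho}|w_N\phi|^2\dd x
\le\int_B|D||\e^G\phi|^2\dd x .
\]
The right-hand side is finite and independent of $N$.
Letting $N\to\infty$, we get $f^{-\rho/2}\e^G\phi\in L^2$ by monotone convergence.
Since $s<t$, this implies $\phi\in\mathcal E_{-b,t}$.
\end{proof}

\section{Rellich's theorem}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:rellich}.
We first choose $h$ so that $E$ is monotone, and then compare its values on a given
sphere and at infinity.

\subsection{Monotonicity of the energy}

The cases $\kappa\ne0$ and $\kappa=0$ can be stated together.
With $\omega=\max\{|k|,r^{-\rho}\}$, there exists $K\ge1$ such that for all $r>0$
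\begin{equation}
(r^2U)'\le Kr^{1-\rho}\omega,\qquad r^2|W|^2\le Kr^{1-\rho}\omega^2 .
\label{eq:K}
\end{equation}
Indeed, for $r\ge2$ this follows from (B) and $\omega\ge|k|$ if $\kappa\ne0$,
and from (C) and $\omega=r^{-\rho}$ if $\kappa=0$.
For $r\le2$ the left-hand sides are $\mathcal O(r)$ and $\mathcal O(r^2)$, while
$r^{1-\rho}\omega\ge r/4$ and $r^{1-\rho}\omega^2\ge r^2/16$.
Now we take
\begin{equation}
h=b+sr^{-\rho}+\tau r^{-\sigma};\quad
\sigma=\frac{1+\rho}2,\ \ s=\frac K{1-\sigma},
\label{eq:h}
\end{equation}
with a parameter $\tau>0$.

\begin{lemma}\label{lem:mono}
If $R>0$ and $\tau R^{1-\sigma}\ge(1-\sigma)^{-1}$, then $E$ is non-decreasing on
$[R,\infty)$.
\end{lemma}

\begin{proof}
We compare each of the four terms in Lemma~\ref{lem:E} with
\[
P=r(h-b)(h^2+a^2)/h ,
\]
using that $h>b$ and $0\le-rh'\le\sigma(h-b)$.

By \eqref{eq:M} we have $rM=(1+b/h)P\ge P$ and
$-r^2M'=-2r^2h'(h+a^2b^2/h^3)\le2\sigma P$. Hence
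\begin{equation}
(r^2M)'\ge2(1-\sigma)P .
\label{eq:1}
\end{equation}
Next, $h-b\ge sr^{-\rho}$ and $(h^2+a^2)^{1/2}\ge\max\{h,\omega\}$, so that
$P\ge sr^{1-\rho}\omega$ and $hP\ge sr^{1-\rho}\omega^2$.
By \eqref{eq:K} and $K/s=1-\sigma$ we get
\begin{equation}
(r^2U)'\le(1-\sigma)P,\qquad \frac{r^2}h|W|^2\le(1-\sigma)P .
\label{eq:2}
\end{equation}
Finally, $\zeta'=h'(1+\ii ab/h^2)$, and $rh\ge\tau R^{1-\sigma}$ for $r\ge R$. Therefore
\begin{equation}
\frac{r^2}h|\zeta'|^2\le\frac{(h-b)^2(h^2+a^2)}{h^3}\le\frac P{rh}\le(1-\sigma)P .
\label{eq:3}
\end{equation}
By \eqref{eq:1}--\eqref{eq:3} the integrand in Lemma~\ref{lem:E} is non-negative for
$r\ge R$.
\end{proof}

\subsection{Vanishing of the eigenfunction}

\begin{proof}[Proof of Theorem~\ref{thm:rellich}]
\textit{1}.
Let $t>s/(1-\rho)$ with $s$ from \eqref{eq:h}, and set $F=bf+tf^{1-\rho}$.
By assumption $(1+U_-)^{1/2}\e^F\phi\in L^2$.
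Apply \eqref{eq:cacc} to $w=\chi_n\e^F$. We have $|\nabla w|\le C\e^F$ uniformly in $n$,
and $\re(k^2-2V)\le C(1+U_-)$. Letting $n\to\infty$, we conclude that
\begin{equation}
\int\e^{2F}\bigl(|\nabla\phi|^2+(1+U_-)|\phi|^2\bigr)\dd x<\infty .
\label{eq:finite}
\end{equation}

Fix any $R>0$, and let $\tau$ be as in Lemma~\ref{lem:mono}.
On $[R,\infty)$ the functions $\zeta$ and $M$ are bounded. Moreover,
\[
\int_R^rh(y)\dd y\le br+\frac s{1-\rho}r^{1-\rho}+\frac\tau{1-\sigma}r^{1-\sigma}.
\]
Since $t>s/(1-\rho)$ and $\sigma>\rho$, the function
$r\exp\bigl(\int_R^rh(y)\dd y-F\bigr)$ is bounded there as well.
Hence \eqref{eq:E} and $\Lambda\ge-\tfrac14$ give, for almost every $r\ge R$,
\[
E(r)\le C_{R,\tau}\,r^{d-1}\int_S\e^{2F}
\bigl(|\nabla\phi|^2+(1+U_-)|\phi|^2\bigr)\dd S .
\]
By \eqref{eq:finite} the right-hand side is integrable over $[R,\infty)$.
Since $E$ is non-decreasing on this half-line, we must have $E(R)\le0$.

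On the sphere $r=R$ we have $v=u$, so $E(R)\le0$ implies
\[
R^2M(R)\|u(R)\|_S^2\le R^2\langle u(R),Uu(R)\rangle_S+\langle u(R),\Lambda u(R)\rangle_S .
\]
The right-hand side is finite and independent of $\tau$, whereas
$M(R)\ge h(R)^2-b^2\to\infty$ as $\tau\to\infty$. Therefore $u(R)=0$.
As $R>0$ was arbitrary, $\phi=0$ on $\mathbb R^d$.

\smallskip
\noindent
\textit{2}.
If \eqref{eq:lower} holds with a constant $C$ and $\phi\in\mathcal E_{-b,-t}$, then
$(1+U_-)^{1/2}\phi\in\mathcal E_{-b,-t+C/2}$.
Thus the assertion~1 applies as soon as $t>s/(1-\rho)+C/2$.
\end{proof}

\end{document}
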